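# The Basit–Clifton–Horn covering conjecture in the plane and in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n,d,k)$ be the least number of hyperplanes that cover every point of the $d$-dimensional triangular grid of side $n$ at least $k$ times. Basit, Clifton and Horn conjectured that $f(n,d,k)=C_{d,k}n+O_{d,k}(1)$ for an explicit constant $C_{d,k}$. We prove this in the plane for every $k$, and in dimension three for all large $k$. In every sufficiently large dimension we prove it for all $k$ outside a set whose size is bounded by an absolute constant.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$ and $T_d(n)=\{x\in\mathbb N^d: x_1+\dots+x_d\le n-1\}$. A *$k$-cover* is a multiset of affine hyperplanes such that every point of $T_d(n)$ lies on at least $k$ of them. Let $f(n,d,k)$ be the least size of a $k$-cover, and let $f^*(n,d)$ be the least total weight of a fractional $1$-cover. Basit, Clifton and Horn [2] introduced these functions, following work on the hypercube by Alon and Füredi [1] and Clifton and Huang [4].

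Throughout, $m=d+1$ and $K=k-1$. Define an integer $Q\ge1$ and $\tau\in[0,1)$ by
$$K=\tfrac m2(Q-1+\tau).$$
Put $M=mQ-K$ and
$$C=C_{d,k}=\frac{mQ(Q+1)}{2M},\qquad\text{so that}\qquad \frac1C=\frac{1-\tau}{Q}+\frac{\tau}{Q+1}.$$
The construction in [2, Proposition 3.5], recalled in Section 2, gives
$$f(n,d,k)\le CM\lceil n/M\rceil. \tag{1}$$

**Conjecture** ([2, Conjecture 4.7], with its cases written as one formula). $f(n,d,k)=C_{d,k}n+O_{d,k}(1)$.

The cases $d=2$ and $d=3$ are posed separately as Conjectures 2.5 and 4.2 of [2].

### Previous results

In the plane, [2] shows that $C_{2,k}=f^*(k,2)$, which is about $(2k+1)/3$. It proves that $f(n,2,k)=\lceil C_{2,k}n\rceil$ for $k\le4$ and $n\ge2$. For larger $k$ it proves the conjectured lower bound only for covers by lines parallel to the sides, with monotone multiplicities. For arbitrary covers it gives the fractional bound $2kn/3-O(k)$. Bishnoi and Nene [3] prove a weaker bound for a wider class of grids.

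In higher dimension, [2, Theorem 3.6] states the conjectured formula for $k\le d+2$. We do not use that result. Its proof in the arXiv version relies on the statement that a hyperplane containing no facet cannot meet every facet, which fails for the planes $x_1+x_2=c$ in a tetrahedron. I know of no earlier proof of the conjecture for any pair with $d\ge2$ and $k>d+2$.

### New results

Call a hyperplane *standard* if it is parallel to a facet of the simplex.

**Theorem 1.** For all $n,k\ge1$ we have $f(n,2,k)\ge C_{2,k}n=f^*(k,2)\,n$.

With (1), this proves the planar conjecture and determines $f(n,2,k)$ exactly when $M$ divides $n$.

**Theorem 2.** There is an absolute constant $k_0$ such that, for $n,k\ge k_0$, a $k$-cover of $T_3(n)$ that contains $N$ nonstandard planes has size at least $C_{3,k}n+N/25$.

**Theorem 3.** There is an absolute constant $A$ with the following property. For every $d\ge A$, and for all but at most $A$ values of $k$,
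$$f(n,d,k)\ge C_{d,k}\,(n-Ad)\qquad\text{for all }n.$$
The exceptional values of $k$ are at most $Ad$. For them the bound holds with $(1-A/d)C_{d,k}$ in place of $C_{d,k}$.

These theorems also solve the fractional problem up to an absolute additive constant:
$$f^*(n,d)=\frac{2n}{d+1}+O(1)\qquad (d=3\text{ or }d\ge A).$$
For the lower bound, note that $f(n,d,k)=kf^*(n,d)$ for arbitrarily large $k$, and that $C_{d,k}/k\to2/m$. The upper bound is in Section 2.

The conjecture is not settled completely here. The three theorems leave out finitely many dimensions, and a bounded number of values of $k$ in each other dimension $d\ge3$. I have not computed $k_0$ or $A$. Proposition 7 gives a range with explicit constants.

### The problem is specific to hyperplanes

The polynomial analogue of Theorem 1 is false. Take $n=4L$. Parallel to each side of the triangle, use the first $L$ grid lines twice and the next $L$ once. Every point is covered at least four times, except for seven triangles of $\binom{L+1}{2}$ points, which are covered three times. A curve of degree $\sqrt7L+O(1)$ passes through these points. So a nonzero polynomial of degree $(9+\sqrt7)L+O(1)$ vanishes to order four on the grid, whereas $12L$ lines are needed.

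### Method

We apply linear programming duality to the ways of splitting the multiplicity $K$ among the $m$ standard directions. Each splitting leaves a simplex of points that other hyperplanes must cover. We choose the splitting at random so that no hyperplane is useful with probability more than $1/C$.

In the plane this follows from convexity. When $k\equiv1\pmod3$, our distribution is the hexagonal one of [2], decomposed into triangles. In dimension three we use Archimedes' theorem on projections of the sphere, as in the classical solution of Tarski's plank problem for the disc. In high dimension we split the coordinates at random into blocks of size two or four.

## 2. Notation

Write $\Delta_b(y)=\{x\in\mathbb N^b:\sum x_i=y\}$, and identify $T_d(n)$ with $\Delta_m(n-1)$. A hyperplane has an equation $v\cdot x=c$. Its *normal* $v$ is nonconstant and is defined up to scaling and adding a constant vector. The hyperplane, or $v$, is standard when all but one of the entries of $v$ are equal.

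A *class* of $v$ is a maximal set of coordinates on which $v$ is constant. If $m\ge4$ and $v$ is nonstandard, some union of classes has size between $2$ and $m/2$. Indeed, take a class of size at least two or its complement, or any two coordinates if all entries are distinct.

For $t\in\mathbb N$, let $g_i(t)$ be the multiplicity of $x_i=t$ in the cover. For $r\in\mathbb N$ put
$$a_i(r)=\#\{t:g_i(t)>r\},\qquad \alpha_i(r)=\min\{t:g_i(t)\le r\}. \tag{2}$$
Then $\alpha_i(r)\le a_i(r)$ and $\sum_r a_i(r)=\sum_t g_i(t)$.

Let $\pi_\tau$ be the mixture of the uniform distributions on $\{0,\dots,Q-1\}$ and $\{0,\dots,Q\}$, with weights $1-\tau$ and $\tau$. Its mean is $(Q-1+\tau)/2=K/m$, and its largest value is $1/C$.

For (1), take $L=\lceil n/M\rceil$ and $g_i(t)=(Q-\lfloor t/L\rfloor)_+$. This uses $CML$ hyperplanes and covers each point at least $mQ-(M-1)=k$ times. Similarly, taking $k=n$, the weights $(Q-t)_+/M$ on the hyperplanes $x_i=t$ give $f^*(n,d)\le C_{d,n}\le 2n/m+2$.

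## 3. The plane

The cases $k\le4$ of Theorem 1 are [2, Theorem 2.3], together with the trivial case $n=1$. Let $k\ge5$ and fix a $k$-cover of $\Delta_3(n-1)$.

Put $\bar g_i(t)=\min_{u\le t}g_i(u)$. Then $\bar g_i(t)\le r$ if and only if $t\ge\alpha_i(r)$. Remove $\bar g_i(t)$ copies of each line $x_i=t$, which is $\sum_{i,r}\alpha_i(r)$ lines in all. Call the remaining $N$ lines *extra*. No extra line has the form $x_i=\alpha_i(r)$. A grid point $x$ lies on at least
$$E(x)=k-\sum_i\bar g_i(x_i)$$
extra lines. For $r\in\Delta_3(K)$ put $\delta(r)=n-\sum_i\alpha_i(r_i)$.

**Lemma 4.** Let $h_1,h_2,h_3\in\mathbb N$ have all pairwise sums at least $K$, and let $\nu$ of these sums equal $K$. Then
$$\sum_{i=1}^3\ \sum_{r\in\Delta_3(K),\,r_i=h_i}\delta(r)\le 2N+\nu.$$

*Proof.* Count the triples $(i,r,x)$ in which $r_i=h_i$ and $x$ is a grid point with $x_i=\alpha_i(h_i)$ and $x_j\ge\alpha_j(r_j)$ for all $j$. Each pair $(i,r)$ gives $\delta(r)_+$ triples. Since $r_j\le K-h_i\le h_j$ for $j\ne i$, the point $x$ lies on the $i$th side of the triangle
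$$T=\{x: x_j\ge\alpha_j(h_j)\text{ for all }j\}.$$

A point $x$ on the $i$th side occurs with $\bigl(k-h_i-\sum_{j\ne i}\bar g_j(x_j)\bigr)_+$ choices of $r$. This is at most $E(x)_+$. If $x$ occurs with exactly two indices, say $1$ and $2$, its total count is at most $E(x)+k-h_1-h_2$.

If $x$ occurs with all three indices, then $T=\{x\}$ and the total count is $2E(x)+k-\sum h_i$. This is at most $2N$, because $\sum h_i\ge3K/2\ge k$.

Otherwise the number of triples is at most $\nu+\sum_{x\in\partial T}E(x)_+$. An extra line contains no side of $T$, so it meets $\partial T$ at most twice. The last sum is therefore at most $2N$. ∎

**The weights.** Write $K=3j+c$ with $c\in\{0,1,2\}$. Put $R=2j+c$ and $\Lambda=(j+1)(3j+2c)$. Define
$$w(h)=3h-K\quad(j<h<R),\qquad w(R)=(3-c)R/2,$$
and $w(h)=0$ otherwise. With $W(u)=\sum_{h\le u}w(h)$, summation gives
$$2W(j+i)=i(3i+3-2c)\quad(0\le i<R-j),\qquad 2W(R)=\Lambda.$$

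Give $r\in\Delta_3(K)$ the mass $\mu(r)=w(r_1)+w(r_2)+w(r_3)$. The line $r_1=u$ has mass
$$(k-u)w(u)+2W(K-u). \tag{3}$$
This equals $\Lambda$ for $u\le j$. For $u=j+i$ with $j<u<R$, it equals
$$(2j+c+1-i)(3i-c)+(j+c-i)(3j+c+3-3i)=\Lambda.$$
It equals $(j+1)w(R)\le\Lambda$ for $u=R$, and $0$ for $u>R$. The total mass is therefore
$$\Lambda\Bigl(R+\frac{(3-c)R}{2(3j+2c)}\Bigr)=\Lambda C.$$
Since every standard line has mass at most $\Lambda$,
$$\frac1\Lambda\sum_r\mu(r)\delta(r)\ge Cn-\sum_{i,r}\alpha_i(r).$$

Suppose that $(h_1,h_2,h_3)$ is a random triple as in Lemma 4, and that each $h_i$ has law $2w/\Lambda$. Taking expectations in the lemma shows that the size of the cover satisfies
$$N+\sum_{i,r}\alpha_i(r)\ge Cn-\tfrac12\mathbb E\nu. \tag{4}$$

**The random triple.** Let $k\ge6$. Call $u$ *small* if $j<u\le K/2$. We claim that every small $u=j+i$ satisfies
$$2W(u)\le W(R)-W(K-u). \tag{5}$$
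Since (3) equals $2W(R)$, this says $4W(u)\le(k-u)w(u)$. For $i=1$ it says $R\ge4$, which holds. For $i\ge2$, smallness gives $k-u\ge3i-c+1$, and
$$(3i-c+1)(3i-c)-2i(3i+3-2c)=3i^2-(3+2c)i+c(c-1).$$
The right side equals $(c-2)(c-3)\ge0$ at $i=2$ and increases thereafter. This proves (5).

Take the small values $h$ in increasing order. By (5), we can assign to each of them $w$-mass $2w(h)$ from the values $h'\ge k-h$, using no mass twice. Form triples $(h,h',h')$ accordingly. All remaining mass lies at values with $2h'\ge k$, and we put it into triples $(h',h',h')$. After normalizing and permuting the entries at random, we have the required triple with $\nu=0$.

For $k=5$ we have $w(2)=2$ and $w(3)=3$. Take a random permutation of $(2,2,3)$ with probability $1/5$, and of $(2,3,3)$ otherwise. By (4), the cover has size at least $18n/5-1/10$. Being an integer, the size is at least $18n/5=Cn$. This proves Theorem 1. ∎

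## 4. A labelling lemma

The next lemma chooses a point one coordinate at a time, in the spirit of the multiplicity Schwartz–Zippel lemma [5]. The *index* $i(H)$ of a hyperplane with normal $v\in\mathbb R^b$ is the largest $i$ with $v_i\ne v_b$.

**Lemma 5.** Let $b\ge2$, let $g_1,\dots,g_b:\mathbb N\to\mathbb N$ have finite support, and define $a_i,\alpha_i$ by (2). Let $\mathcal N$ be a finite multiset of hyperplanes in $\{x\in\mathbb R^b:\sum x_i=y\}$, of which $h(x)$ pass through $x$. Suppose that $\sum_i g_i(x_i)+h(x)>s$ on $\Delta_b(y)$. Put
$$\Sigma_r=\Bigl\{x\in\mathbb R^b:\sum x_i=y,\ x_i\ge\alpha_i(r_i)\text{ for all }i\Bigr\}.$$
Then there are functions $\lambda_H$ such that, for every $r\in\Delta_b(s)$,
$$y+1\le\sum_i a_i(r_i)+\#\bigl\{H\in\mathcal N:\ r_{i(H)}=\lambda_H(r_1,\dots,r_{i(H)-1}),\ H\cap\Sigma_r\neq\emptyset\bigr\}. \tag{6}$$

*Proof.* A hyperplane of index $i$ has an equation in $x_1,\dots,x_i$ in which $x_i$ occurs. Suppose that $x_1,\dots,x_{i-1}$ have been defined and depend only on $r_1,\dots,r_{i-1}$. Each hyperplane of index $i$ then determines one real value of $x_i$, its *position*.

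If $e(t)$ of these hyperplanes have position $t\in\mathbb N$, give them the labels $g_i(t),\dots,g_i(t)+e(t)-1$. Give the others the label $0$. The labels define $\lambda_H$. Call $t$ *blocked* if $g_i(t)+e(t)>r_i$, and let $x_i$ be the least unblocked $t\in\mathbb N$.

Fix $r$, and abbreviate $a_i=a_i(r_i)$ and $\alpha_i=\alpha_i(r_i)$. Note that $x_i\ge\alpha_i$. Let $c_i$ be the number of hyperplanes of index $i$ counted in (6), and put
$$u_i=y-\sum_{j<i}x_j-\sum_{j>i}\alpha_j.$$
A hyperplane of index $i$ with position in $[\alpha_i,u_i]$ meets $\Sigma_r$. If $t$ is blocked and $g_i(t)\le r_i$, then $t\ge\alpha_i$ and some hyperplane at position $t$ has label $r_i$. So at most $a_i+c_i$ integers in $[0,u_i]$ are blocked. In particular, $\min(x_i,u_i+1)\le a_i+c_i$.

If $x_i>u_i$ for some $i\le b-2$, take the first such $i$. Then (6) follows from
$$y+1=\sum_{j<i}x_j+(u_i+1)+\sum_{j>i}\alpha_j.$$

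Otherwise put $z=y-\sum_{j\le b-2}x_j$, and apply the hypothesis to $(x_1,\dots,x_{b-2},t,z-t)$ for $0\le t\le z$. At most $a_b$ values of $t$ have $g_b(z-t)>r_b$. Every other $t$ is at most $u_{b-1}$ and must be blocked at step $b-1$. Hence $z+1\le a_b+a_{b-1}+c_{b-1}$, and (6) follows. ∎

Taking $s=0$ and $g_i=0$ recovers $f(n,d,1)\ge n$.

**Blocks.** Fix a $k$-cover of $\Delta_m(n-1)$ and an ordered partition of the coordinates into blocks $B_1,\dots,B_b$, with $b\ge2$. A hyperplane *belongs to* the last block on which its normal is nonconstant. If $\{i\}$ is a block, the hyperplanes $x_i=c$ belong to it. All other hyperplanes are *flat*. Their normals are constant on every block, so we regard them as hyperplanes in the $b$ block sums.

Let $0\le y\le n-1$. Fix the coordinates in the blocks before $B_j$, and the sums of the blocks after $B_j$, to be nonnegative integers with total $n-1-y$. The hyperplanes belonging to $B_j$ then restrict to $\Delta_{|B_j|}(y)$. Call $y$ *$s$-bad for $B_j$* if, for some such choice, they cover every point of $\Delta_{|B_j|}(y)$ more than $s$ times. Let $\beta_j(s)$ be the number of $s$-bad values.

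**Lemma 6.** There are functions $\lambda_H$ such that, for all $(s_1,\dots,s_b)\in\Delta_b(K)$,
$$n\le\sum_j\beta_j(s_j)+\#\{H\text{ flat}: s_{i(H)}=\lambda_H(s_1,\dots,s_{i(H)-1})\}.$$

*Proof.* Let $G_j(y)$ be the least $s\in\mathbb N$ for which $y$ is not $s$-bad for $B_j$, with $G_j(y)=0$ for $y\ge n$. Given block sums $(y_1,\dots,y_b)\in\Delta_b(n-1)$, we can choose a grid point block by block so that it lies on at most $G_j(y_j)$ hyperplanes belonging to $B_j$, for each $j$. Hence $\sum_jG_j(y_j)$, plus the number of flat hyperplanes through $(y_1,\dots,y_b)$, exceeds $K$. Apply Lemma 5 to the functions $G_j$. ∎

For a singleton block $\{i\}$ we have $\beta_j(s)\le a_i(s)$. If a block has size two and $E_j$ hyperplanes belong to it, each covers at most one of the $y+1$ points of $\Delta_2(y)$. Thus
$$\beta_j(s)\le E_j/(s+1). \tag{7}$$

## 5. Blocks of size two

**Proposition 7.** If the distance from $K$ to $\frac m2\mathbb Z$ is at least $5Q(Q+1)$, then $f(n,d,k)\ge C_{d,k}n$ for all $n$.

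*Proof.* Let $p=\lfloor m/2\rfloor$. The hypothesis implies $p\ge20$. Order the coordinates uniformly at random and split them into $p$ pairs, preceded by a singleton if $m$ is odd.

Independently, give the singleton a value $s_0$ with law $\pi_\tau$. If there is no singleton, put $s_0=0$. The integer
$$u=K-s_0-p(Q-1)=p\tau+\mathbb Es_0-s_0$$
satisfies $\mathbb Eu=p\tau$ and $\min(u,p-u)\ge4Q(Q+1)$. Give the first $p-u$ pairs the value $Q-1$, and the last $u$ pairs the value $Q$. The values sum to $K$.

By Lemma 6 and (7), $n$ is at most a sum of charges. A hyperplane belonging to a pair of value $s$ is charged $1/(s+1)$, and a flat hyperplane is charged $1$. The singleton contributes $a_i(s_0)$, which in expectation is at most $1/C$ for each hyperplane belonging to it. It suffices to show that the other expected charges are also at most $1/C$.

Condition on $u$ and put $\rho=1-u/p$. A standard hyperplane that belongs to a pair has expected charge
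$$\chi=\frac1{Q+1}+\frac{\rho}{Q(Q+1)},$$
and $\mathbb E\chi=1/C$.

For a nonstandard hyperplane, let $J$ be the number of pairs on which its normal is nonconstant. Given $J\ge1$, these pairs all lie among the first $p-u$ with probability at most $\rho^J$. Since $\rho(1-\rho)\ge2Q(Q+1)/p$, its expected charge is at most
$$\chi-\frac2p\,\mathbb P(J\ge2)+\mathbb P(J=0). \tag{8}$$

Take a union of classes of size $a$ with $2\le a\le m/2$. Its positions form a uniformly random $a$-set, and $J$ is at least the number of pairs that this set splits. Put $i=\lfloor a/2\rfloor$, so that $\binom ma\ge\binom pi^2$.

At most $\binom pi$ sets split no pair, so $\mathbb P(J=0)\le1/p$. At most $2p\binom p{\lfloor(a-1)/2\rfloor}$ sets split exactly one pair. Their proportion is at most $4/(p-1)$: use the bound on $\binom ma$ for $a\ge4$, and compute directly for $a=2,3$. Hence $\mathbb P(J\ge2)\ge1/2$, and (8) is at most $\chi$. ∎

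## 6. A random point with prescribed marginals

In Sections 6 and 7, $Q$ is a free parameter, and implied constants are absolute.

Call a probability distribution $\pi$ on $\{0,\dots,Q\}$ *$\varepsilon$-admissible* if:

- $Q\ge1/\varepsilon$;
- $\pi(t)\ge(1-\varepsilon)/Q$ for all $t<Q$;
- $s:=4\sum_t t\pi(t)$ is an integer.

Then $s=2Q+O(\varepsilon Q)$. Put
$$\Omega=\{r\in\Delta_4(s): r_j<Q\text{ for all }j\},$$
$$\Omega_i(t)=\{r\in\Delta_4(s): r_i=t,\ r_j<Q\text{ for }j\ne i\}.$$
For small $\varepsilon$ and $0\le t\le1.2Q$, the fibre $\Omega_i(t)$ has $\Theta(Q^2)$ points. Consequently:

**(F)** Any line contains an $O(1/Q)$ fraction of the points of $\Omega_i(t)$.

Call $(\ell_1,\dots,\ell_4)$ *trivial* if the $\ell_i$ are affine functions with a common slope and $\sum\ell_i(r_i)=0$ whenever $\sum r_i=s$.

**Lemma 8.** The following hold for sufficiently small $\varepsilon$.

(a) For any real functions $f_1,\dots,f_4$ on $\{0,\dots,Q-1\}$ there is a trivial $(\ell_i)$ with
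$$\frac1Q\sum_{i,t}|f_i(t)-\ell_i(t)|=O\Bigl(\frac1{Q^3}\sum_{r\in\Omega}\Bigl|\sum_i f_i(r_i)\Bigr|\Bigr).$$

(b) Let $\omega$ be a function on $\{0,\dots,Q-1\}$ with $|\omega|\le\theta/Q$ and $\sum_t(4t-s)\omega(t)=0$. Then there is a signed measure on $\Omega$, of size $O(\theta Q^{-3})$ at every point, whose four marginals equal $\omega$.

*Proof.* (a) Suppose not. Subtracting nearest trivial quadruples and rescaling, we obtain a sequence with $\varepsilon\to0$ in which:

- $(f_i)$ has norm $1$, and distance $1$ from the trivial quadruples, in the norm $Q^{-1}\sum_{i,t}|f_i(t)|$;
- $F(r)=\sum f_i(r_i)$ has mean absolute value $o(1)$ on $\Omega$.

Averaging $F$ over $\Omega_i(t)$ shows that $f_i$ is within $o(1)$, in this norm, of
$$\tilde f_i(t)=-\sum_{j\ne i}\sum_uP(t,u)f_j(u).$$
Here $P(t,\cdot)$ is the law of another coordinate on the fibre. It is proportional to $(Q-|s-t-u-Q+1|)_+$. Therefore $P=O(1/Q)$ and $|P(t+1,u)-P(t,u)|=O(Q^{-2})$.

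The functions $x\mapsto\tilde f_i(Qx)$, interpolated linearly, are thus uniformly bounded and Lipschitz. Along a subsequence they converge uniformly to functions $\phi_i$ satisfying $\sum\phi_i(x_i)=0$ on $\{x\in[0,1]^4:\sum x_i=2\}$.

In the interior of this polytope any two coordinates vary independently, and differentiation gives $\phi_i'(x_i)=\phi_j'(x_j)$ almost everywhere. So the $\phi_i$ are affine with a common slope. Then $(f_i)$ is within $o(1)$ of a trivial quadruple, a contradiction.

(b) The functional $(f_i)\mapsto\sum_{i,t}f_i(t)\omega(t)$ vanishes on trivial quadruples. By (a), it depends only on $F$ and is bounded by $O(\theta Q^{-3})\sum_\Omega|F|$. Extend it to all functions on $\Omega$ by the Hahn–Banach theorem. ∎

Let $v\in\mathbb R^4$ be nonstandard, so that no three of its entries are equal. For an ordering $\sigma$ of the four coordinates, let $i$ be the largest index with $v_{\sigma(i)}\ne v_{\sigma(4)}$. Then $i\ge2$. Call $\{\sigma(i),\sigma(4)\}$ the *pivot pair*.

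A family of sets $G_\sigma\subseteq\Delta_4(s)$ is *$v$-thin* if $G_\sigma$ has at most one point on each line along which only the two pivot coordinates vary.

A *coupling* of $\pi$ is a random pair $(r,\sigma)$, where $r\in\Delta_4(s)$, each $r_i$ has law $\pi$, and $\sigma$ is an ordering.

**Lemma 9.** There are absolute constants $\varepsilon_1\in(0,1)$ and $\Gamma\ge1$ such that every $\varepsilon_1$-admissible $\pi$ has a coupling with these properties:

- each point of $\Omega$ has probability at least $Q^{-3}/2$;
- $\mathbb P(r\in G_\sigma)\le\Gamma/Q$ for every nonstandard $v$ and every $v$-thin family.

*Proof.* Let $V=\{\xi\in\mathbb R^4:\sum\xi_i=0\}$, with the measure $d\xi_1d\xi_2d\xi_3$. Define $\xi(r)\in V$ by $\xi(r)_i=(r_i-s/4)/Q$.

On $\{\xi\in V:|\xi_i|\le1/2\text{ for all }i\}$, the function $1/(1-|\xi_1+\xi_2|)$ is a probability density. Under it, each of $(\xi_1,\xi_2)$ and $(\xi_3,\xi_4)$ is uniform on a unit square.

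Fix a small absolute constant $\theta$. Average this density over permutations of the coordinates, and truncate it at a height that loses mass at most $\theta$. This gives a bounded, continuous, symmetric function $\varphi_1\ge1$ whose marginals are at most $1$. Extend it to a bounded, continuous, symmetric function on $V$ that is still at least $1$.

On $\Omega$ put $\mu_1(r)=(1-\theta)Q^{-3}\varphi_1(\xi(r))$. If $\varepsilon_1$ is small in terms of $\theta$, Riemann sums show that the common marginal $\pi'$ of $\mu_1$ satisfies $\pi'\le\pi$, and that $\mu_1$ has mass at least $1-3\theta$.

Let $\mu^{(i)}$ spread the mass $\pi(t)-\pi'(t)$ uniformly over $\Omega_i(t)$, for each $t\le Q$. By (F), the symmetric measure $\mu_1+\sum_i\mu^{(i)}$ has marginals $\pi+\omega$, where $\omega(Q)=0$ and $|\omega|=O(\theta/Q)$. Since this measure lives on $\Delta_4(s)$, we have $\sum(4t-s)\omega(t)=0$.

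Let $\nu$ be the signed measure from Lemma 8(b). For $\theta$ small enough, $\mu_1-\nu\ge Q^{-3}/2$ on $\Omega$. Thus $(\mu_1-\nu)+\sum_i\mu^{(i)}$ is a probability measure with marginals $\pi$.

On the part $\mu_1-\nu$, use any fixed ordering. Each point has mass $O(Q^{-3})$, and $G_\sigma$ has at most $Q^2$ points in $\Omega$. On the part $\mu^{(i)}$, use an ordering with $\sigma(1)=i$. Then $i$ is not a pivot coordinate, so $G_\sigma$ has at most $Q$ points in each $\Omega_i(t)$. Every part therefore contributes $O(1/Q)$. ∎

We now reduce $\Gamma$ to less than $1$ for thin families that lie near a plane. Put $\|v\|^2=\frac13\sum_{i<j}(v_i-v_j)^2$.

**Lemma 10.** There are absolute constants $\varepsilon_2,c_2>0$ such that every $\varepsilon_2$-admissible $\pi$ has a coupling with these properties:

- each point of $\Omega$ has probability at least $c_2Q^{-3}$;
- $\mathbb P(r\in G_\sigma)\le0.9/Q$ for every nonstandard $v$, every real $c$, and every $v$-thin family contained in the slab $|v\cdot r-c|\le\varepsilon_2Q\|v\|$.

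*Proof.* **The sphere.** Let $n_1,\dots,n_4$ be the vertices of a regular tetrahedron inscribed in the unit sphere of $\mathbb R^3$. Let $U$ be uniform on that sphere, and put $X_i=\frac12\langle U,n_i\rangle$. Then $X\in V$. By Archimedes' theorem, $v\cdot X$ is uniform on an interval of length $|\sum v_in_i|=\|v\|$.

Put $\eta=1/(200\Gamma)$ and $\theta=\eta\varepsilon_1/4$. Let $Y\in V$ be independent of $X$, with a continuous permutation-invariant density and with $|Y_i|\le\theta/4$. The density $\varphi$ of $(1-\theta)X+Y$ is continuous and symmetric, and is supported where all $|\xi_i|\le1/2-\theta/4$. Under $\varphi$, the density of $v\cdot\xi$ is at most $1/((1-\theta)\|v\|)$.

**The coupling.** Put $\mu_0(r)=(1-\eta)(1-2\theta)Q^{-3}\varphi(\xi(r))$. Take $\varepsilon_2\le\theta$ small. Then $\mu_0$ is supported in $\Omega$, its common marginal $\pi'$ is at most $(1-\eta)/Q$, and its mass is $1-\eta'$ with $\eta\le\eta'\le\eta+3\theta$.

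The distribution $(\pi-\pi')/\eta'$ has mean $s/4$. It is $\varepsilon_1$-admissible, because $(\eta-\varepsilon_2)/(\eta+3\theta)\ge1-\varepsilon_1$. With probability $\eta'$, use its coupling from Lemma 9. This gives the first property and contributes at most $0.01/Q$ to the second. For the rest, use $\mu_0$ with an independent uniform ordering.

**The estimate.** Assume that $v\in V$ and $\|v\|=1$. If $\sigma$ has pivot pair $\{a,b\}$, we claim that
$$\mu_0(G_\sigma)\le(|v_a-v_b|+0.01)/Q. \tag{9}$$
Parametrize the lines in the pivot direction by the other two coordinates $w$ of $\xi$. The relevant $w$ lie in a square grid of mesh $1/Q$, and each line carries at most one point of $G_\sigma$. Fix a small $\gamma>0$.

Suppose that $|v_a-v_b|<\gamma$. If a line contains a point of both the slab and the support of $\varphi$, then $w$ lies in a bounded strip of width $O(\gamma+\varepsilon_2)$. This gives (9) when $\gamma$ and $\varepsilon_2$ are small.

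Suppose that $|v_a-v_b|\ge\gamma$. Let $\xi_w$ be the point where the line $w$ meets the plane $v\cdot\xi=c/Q$. Any point of $\xi(G_\sigma)$ on this line is within $O(\varepsilon_2/\gamma)$ of $\xi_w$. By uniform continuity,
$$Q\,\mu_0(G_\sigma)\le(1-2\theta)\int\varphi(\xi_w)\,dw+o(1)$$
as $\varepsilon_2\to0$, uniformly in $v$ and $c$. The integral equals $|v_a-v_b|$ times the density of $v\cdot\xi$ at $c/Q$. This proves (9).

Every entry of $v$ differs from at least two others. So a given pair is the pivot pair with probability at most $2\cdot\frac14\cdot\frac12=\frac14$. Hence $\mathbb E|v_a-v_b|^2\le3/4$, and
$$\mathbb P(r\in G_\sigma)\le(\sqrt3/2+0.02)/Q<0.9/Q.\qquad∎$$

## 7. Dimension three

For a distribution $\pi$ on $\{0,\dots,Q\}$, define $\hat\pi(r)=\pi(r)$ for $r\le Q$, and $\hat\pi(r)=1/(Q+1)$ for $r>Q$.

**Proposition 11.** There are absolute constants $\varepsilon_*>0$ and $y_*$ with the following property. Let $\pi$ be $\varepsilon_*$-admissible with mean $s/4$, and let $y\ge y_*$. Suppose that a multiset of planes, $N$ of them nonstandard, covers every point of $\Delta_4(y)$ more than $s$ times. Then
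$$y+1\le\sum_{i=1}^4\sum_{r\ge0}\hat\pi(r)a_i(r)+0.95\,\frac NQ.$$

*Proof.* Take a sequence of counterexamples that are $\varepsilon$-admissible with $\varepsilon\to0$ and have $y\to\infty$. Let $h(x)$ count the nonstandard planes through $x$, and put $S=\sum_{i,t}g_i(t)$. Since $a_i(Q)\le Q^{-1}\sum_{r<Q}a_i(r)$, failure of the inequality gives
$$S+0.95N\le(1+o(1))Qy. \tag{10}$$

**Step 1: the functions $g_i$ are nearly affine.** Put $Q'=\lfloor y/2\rfloor+1$. Apply Lemma 10 with $Q'$ in place of $Q$, to whichever of $\pi_0$ and $\pi_{1/2}$ has mean $y/4$. We obtain a random point $x\in\Delta_4(y)$.

Each plane $x_i=t$ contains $x$ with probability at most $1/Q'$, and never contains it if $t>Q'$. The grid points of a nonstandard plane form a thin family, so such a plane contains $x$ with probability at most $0.9/Q'$. With $S'=\sum_i\sum_{t\le Q'}g_i(t)$,
$$(2+o(1))Q=s<\mathbb E\Bigl[\sum_i g_i(x_i)+h(x)\Bigr]\le\frac{S'+0.9N}{Q'}.$$

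Comparison with (10) gives $N=o(Qy)$ and $S-S'=o(Qy)$. It also shows that the expectation is $s+o(Q)$. The random variable always exceeds $s$, and $\mathbb Eh(x)=o(Q)$. Hence $\mathbb E|\sum g_i(x_i)-s|=o(Q)$.

By the first property in Lemma 10, and Lemma 8(a) applied to $g_i-s/4$, there are affine functions $\ell_i$ with a common slope such that
$$\sum_i\ell_i(x_i)=s\ \text{ whenever }\sum_i x_i=y,\qquad \sum_{t<Q'}|g_i(t)-\ell_i(t)|=o(Qy).$$

**Step 2: a pointwise bound.** We claim that, uniformly in $t\in\mathbb N$,
$$g_i(t)\ge\ell_i(t)-o(Q). \tag{11}$$
For $t\le0.6y$, average the covering condition over the points with $x_i=t$ and all other coordinates less than $Q'$. By (F), the nonstandard planes contribute $o(Q)$. Also by (F), replacing $g_j$ with $\ell_j$ for $j\ne i$ changes the average by $o(Q)$. This gives (11) in this range.

Since $S-S'=o(Qy)$, some integer $t_0\in(Q',0.6y]$ has $\sum_i g_i(t_0)=o(Q)$. So $\ell_i(t_0)\le o(Q)$ for all $i$. As $\sum_i\ell_i(y/4)=s$, the common slope is negative. For $t>0.6y$ we therefore have $\ell_i(t)\le o(Q)$, and (11) holds there too.

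**Step 3: the exact count.** Let $r\in\Delta_4(s)$ and $x\in\Sigma_r$. By (11),
$$\ell_i(x_i)\le\ell_i(\alpha_i(r_i))\le r_i+o(Q).$$
Both $\sum\ell_i(x_i)$ and $\sum r_i$ equal $s$. Hence $r_i=\ell_i(x_i)+o(Q)$ for each $i$.

Let $H$ be a nonstandard plane, with normal $v\in V$ and $\|v\|=1$. The function $\sum v_i\ell_i(x_i)$ takes a constant value $c_H$ on $H$. So if $H$ meets $\Sigma_r$, then $v\cdot r=c_H+o(Q)$, uniformly in $H$ and $r$.

Apply Lemma 5 to the nonstandard planes, once for each ordering $\sigma$ of the coordinates. Let $G_\sigma$ be the set of $r$ for which $H$ is counted in (6). The label condition makes this family $v$-thin, and we have just shown that it lies in a slab of width $o(Q)$.

Take expectations in (6) under the coupling of $\pi$ from Lemma 10. This gives
$$y+1\le\sum_{i,r}\pi(r)a_i(r)+0.9N/Q,$$
a contradiction. ∎

*Proof of Theorem 2.* Take $\pi=\pi_\tau$, $s=K$ and $y=n-1$. Then $\hat\pi\le1/C$. Since $C\le Q+1$, we have $0.95/Q\le0.96/C$ for large $k$. Proposition 11 gives $Cn\le S+0.96N$, and the cover has size at least $S+N$. ∎

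## 8. High dimension

**Proposition 12.** There are absolute constants $m_0,Q_0$ such that $f(n,d,k)\ge C_{d,k}(n-my_*/4)$ whenever $m\ge m_0$ and $Q\ge Q_0$.

*Proof.* Write $m=4p+q$ with $0\le q\le3$. Order the coordinates uniformly at random. Split them into $q$ singletons followed by $p$ quadruples $B_1,\dots,B_p$. We choose the values in Lemma 6 independently of this partition. Fix a large absolute constant $R$.

**The values.** Give the singletons independent values with law $\pi_\tau$, and let $s_0$ be their sum. With $\theta$ uniform on $[0,1)$, put
$$\tau_j=\lfloor\theta+j\tau\rfloor-\lfloor\theta+(j-1)\tau\rfloor\in\{0,1\}.$$
Then $\mathbb E\tau_j=\tau$ and $|\sum\tau_j-p\tau|\le1$. The integer
$$Z=K-s_0-\sum_j(2Q-2+2\tau_j)$$
has mean zero and satisfies $|Z|\le3Q+2$.

Split $Z$ as evenly as possible into integers $Z_1,\dots,Z_R$, in random order, and put $Z_j=0$ for $j>R$. Each $Z_j$ has mean zero.

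Let $t=\lfloor Qm^{-3/2}\rfloor$. Take $z_1,\dots,z_{p-1}$ uniform on $\{-t,\dots,t\}$, independently of each other and of everything else, and put $z_0=z_p=0$. Give $B_j$ the value
$$s_j=2Q-2+2\tau_j+\zeta_j,\qquad \zeta_j=Z_j+z_j-z_{j-1}.$$
The values of all the blocks sum to $K$.

**The bound for one quadruple.** Put
$$\psi(r)=\frac{3\,(r-(Q-1)/2)}{Q(Q^2-1)}\quad(0\le r<Q),\qquad\psi(Q)=0.$$
Then $\sum\psi(r)=0$, $\sum r\psi(r)=1/4$ and $|\psi|\le3/(2Q(Q+1))$. Thus
$$\pi^j=\pi_{\tau_j}+\zeta_j\psi$$
has mean $s_j/4$, and $\mathbb E\pi^j=\pi_\tau$. It is $\varepsilon_*$-admissible when $R$, $m_0$ and $Q_0$ are large.

Consider the nonstandard hyperplanes belonging to $B_j$. Suppose that $E_j$ of them have a standard normal when restricted to $B_j$, and that $N_j$ do not. These numbers depend only on the partition. Adding a standard plane increases at most one of the numbers $a_i(r)$, and increases it by one. So Proposition 11 gives
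$$\beta_j(s_j)\le y_*+\sum_{i\in B_j}\sum_r\hat\pi^j(r)a_i(r)+E_j\max\hat\pi^j+0.95\,\frac{N_j}{Q}, \tag{12}$$
where $a_i$ refers to the original cover.

Insert (12), and the bound for singletons, into Lemma 6. This bounds $n-py_*$ by a sum of charges. In expectation, the standard hyperplanes of the cover contribute at most $1/C$ each. It remains to show the same for a nonstandard hyperplane $H$, with normal $v$.

**The charges.** Condition on the partition, and let $\chi$ be $C$ times the expected charge of $H$. There are four cases.

1. $H$ belongs to a quadruple and is nonstandard there. Then $\chi\le0.96$.
2. $H$ belongs to $B_j$ with $j>R$ and is standard there. Since $\mathbb E\max\hat\pi_{\tau_j}=1/C$ and $|\zeta_j|\le2t$, we have $\chi\le1+3m^{-3/2}$.
3. $H$ belongs to $B_j$ with $j\le R$ and is standard there, or $H$ is flat and its index is a singleton. Then $\chi=O(1)$. In the flat case this holds because the singleton values are independent with law $\pi_\tau$.
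4. $H$ is flat and its index is a quadruple $B_j$, necessarily with $j<p$. Given the earlier values, $z_j$ is still uniform. So $H$ is counted in Lemma 6 with probability at most $1/(2t+1)$, and $\chi=O(m^{3/2})$.

**Cases 3 and 4 are rare.** Let $I$ be a fixed set of $a$ coordinates, with $2\le a\le m/2$. Consider the event that $I$ splits none of $B_{R+1},\dots,B_p$.

For $a\le3$, the set $I$ must lie in the first $4R+3$ positions, which has probability $O(m^{-2})$. For $a\ge4$, put $i=\lfloor a/4\rfloor$. At most $2^{4R+3}\binom pi$ placements of $I$ qualify, out of $\binom ma\ge\binom pi^4$. The probability is then $O(m^{-3})$.

Taking $I$ to be a union of classes of $v$ shows that case 3 has probability $O(m^{-2})$. Case 4 can occur only if $v$ has two classes of size at least four. We may then take $a\ge4$, so case 4 has probability $O(m^{-3})$.

**Case 1 has probability at least $c/m$, for an absolute $c>0$.** First suppose that every class has size at most $0.9m$. Split the coordinates into two unions of classes, each of size at least $m/10$. With probability bounded away from zero, $B_p$ contains two coordinates from each, and case 1 holds.

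Otherwise let $I$ be the complement of the largest class, so that $2\le a=|I|<m/10$. Case 1 holds if the last block meeting $I$ is a quadruple containing exactly two elements of $I$. The number of such placements is
$$6\sum_{j=0}^{p-1}\binom{q+4j}{a-2}\ge\frac32\sum_{u=0}^{m-4}\binom u{a-2}=\frac32\binom{m-3}{a-1}.$$
Their proportion is therefore at least
$$\frac{3a(m-a)(m-a-1)}{2m(m-1)(m-2)}\ge\frac cm.$$

Combining the four cases,
$$\mathbb E\chi\le1-\frac{0.04\,c}{m}+O(m^{-3/2})\le1$$
for large $m$. So the cover has size at least $C(n-py_*)$. ∎

*Proof of Theorem 3.* Let $m$ be large. Proposition 12 handles every $k$ with $Q\ge Q_0$. For $Q<Q_0$, Proposition 7 applies unless $K$ is within $5Q_0(Q_0+1)$ of one of $0,m/2,\dots,(Q_0-1)m/2$. This leaves a bounded number of values of $k$, all of size $O(d)$.

For each remaining $k$ there is a $k'\le k$ with $k-k'=O(1)$ that is either covered by these propositions or equal to $1$. We have $f(n,d,k)\ge f(n,d,k')$. As a function of $K$, the quantity $1/C$ is continuous and piecewise linear, with slopes $O(1/m)$. Since $C\le Q_0$ in this range, $C_{d,k'}\ge(1-O(1/d))C_{d,k}$. Taking $A$ large enough completes the proof. ∎

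## References

1. N. Alon and Z. Füredi, *Covering the cube by affine hyperplanes*, European J. Combin. 14 (1993), 79–83.
2. A. Basit, A. Clifton and P. Horn, *Covering triangular grids with multiplicity*, arXiv:2307.13257.
3. A. Bishnoi and S. Nene, *Covering half-grids with lines and planes*, arXiv:2501.11156.
4. A. Clifton and H. Huang, *On almost $k$-covers of hypercubes*, Combinatorica 40 (2020), 511–526.
5. Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, *Extensions to the method of multiplicities, with applications to Kakeya sets and mergers*, SIAM J. Comput. 42 (2013), 2305–2328.
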